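\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Um}{U_q^-(\g)}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{Classification and uniqueness of dual perfect bases}
\author{Claude}
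\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahng, Kang, Kashiwara and Suh proved that two dual perfect bases which
agree at the top have isomorphic graphs. We sharpen their theorem to a
classification of these bases, with free parameters indexed by certain
components of a graph on pairs of basis vectors. We then decide, for every
indecomposable symmetrizable Kac-Moody algebra $\g$, when the basis itself is
unique up to scalars. The algebra $\Um$ has a unique dual perfect basis
exactly in types $A_1$ and $A_2$, and a unique two-sided one exactly in types
$A_1$, $A_2$, $A_3$ and $B_2$. In infinite type, every irreducible integrable
highest weight module of dimension greater than one has an
infinite-dimensional family of dual perfect bases.
\end{abstract}

\maketitle

\section*{Introduction}

Perfect bases go back to Berenstein and Kazhdan \cite{BK}. They observed that
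a basis on which the Chevalley generators act by partial permutations, up to
scalars and lower terms, carries a crystal, and that for an integrable highest
weight module this crystal does not depend on the basis. Kang, Oh and Park
\cite{KOP} carried the theory over to generalized Kac-Moody algebras.

The dual notion is due to Kahng, Kang, Kashiwara and Suh \cite{KKKS}. Their
main result \cite[Theorem 6.1]{KKKS} states that two dual perfect bases of a
space $V$ have isomorphic graphs, provided that they induce the same basis of
$V_H=V/\sum_i f_iV$. In particular the graph is always $B(\la)$ for
$V_q(\la)$, and $B(\infty)$ for $\Um$. Fan, Han, Kang and Kim \cite{FHKK}
obtained the analogue for quantum Borcherds-Bozec algebras.

This theorem compares graphs, and does not say how far the bases themselves
may differ. The question matters because \cite{KKKS} proposed dual perfectness
as a first step toward characterizing the bases that come from
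Khovanov-Lauda-Rouquier algebras. Earlier answers concern mainly the two-sided
version for $U(\mathfrak n)$, or dually the biperfect bases of $\mathbb C[N]$.
Baumann \cite{Ba1} showed that transition matrices are triangular for an order
defined by applying crystal operators to two elements simultaneously. The
biperfect basis is known to be unique for $SL_2$, $SL_3$ and $SL_4$, and
distinct biperfect bases have been found in particular types, such as $A_5$
and $D_4$; see \cite{BKK,Kam} and \cite[\S3.5]{Ba2}. For upper cluster
algebras, Fei \cite[\S9]{Fei} illustrates this freedom and classifies the
biperfect bases that are compatibly pointed.

In this paper, we first prove the exact form of the theorem of \cite{KKKS}. To
a dual perfect basis $\B$ of an arbitrary dual perfect space we attach a set
$\D$ of \emph{admissible components}. Up to rescaling, the dual perfect bases
with the same top as $\B$ are in explicit bijection with the locally finite
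families of scalars indexed by $\D$ (Theorem~\ref{thm:class}). The isomorphism
of graphs is part of this statement, and we reprove it along the way. The
graph on pairs that we use is modelled on Baumann's moves, and the resulting
maps resemble the graph maps of Crawley-Boevey \cite{CB}. For $V_q(\la)$ and
$\Um$, the set $\D$ depends only on the crystal.

Next we determine when uniqueness of the graph improves to uniqueness of the
basis up to scalars. This is the main new result (Theorem~\ref{thm:main}). For
an indecomposable symmetrizable Kac-Moody algebra $\g$ of rank $r$, we show the
following.
\begin{enumerate}[(i)]
\item The dual perfect basis of $\Um$ is unique if and only if $\g$ has type
$A_1$ or $A_2$.
\item The two-sided dual perfect basis of $\Um$ is unique if and only if $\g$
has type $A_1$, $A_2$, $A_3$ or $B_2$.
\item In infinite type, the dual perfect basis of $V_q(\la)$ is unique only
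when $\dim V_q(\la)=1$. For every other $\la\in P^+$ there are infinitely many
free parameters.
\item In finite type other than $A_1$ and $A_2$, with $s$ positive roots, the
number of free parameters for $V_q(n\la)$, $\la$ regular, has order
$n^{2s-r}$. This is also the order of the dimension of the variety of all
weight bases.
\end{enumerate}
Thus the thresholds in (i) and (ii) are the Coxeter numbers $3$ and $4$.
Non-uniqueness comes from one construction that works in all types. It compares
a component of a tensor product with a monomial attached to a Coxeter element.
We do not list the individual weights $\la$ for which uniqueness holds in
finite type; for a given $\la$, Corollary~\ref{cor:global} reduces this to a
finite computation in $B(\la)$. Imaginary simple roots are allowed in
Theorem~\ref{thm:class}, but not in Theorem~\ref{thm:main}.

Finally, we transfer the results to $q=1$ and to perfect bases, and we deduce
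that the Khovanov-Lauda-Rouquier basis is characterized by two-sided dual
perfectness precisely in the four types of (ii).

\section{Global bases}

We use the notation of \cite{KKKS}. Thus $(A,P,\Pi,\Pi^\vee)$ is a
symmetrizable Borcherds-Cartan datum with even diagonal and with an index set
$I$ that is at most countable. For $\la\in P^+$, $V_q(\la)$ is the irreducible
highest weight module. The crystals of $V_q(\la)$ and $\Um$ are $B(\la)$ and
$B(\infty)$, and $G(b)$ denotes a lower global basis element. We put
$\ell_i(b)=\max\{n\mid \widetilde e_i^{\,n}b\ne0\}$ and write $\hgt_i(\beta)$
for the coefficient of $\alpha_i$ in $\beta\in Q$.

\begin{prop}[\cite{JKK,K1,K2}; see {\cite[Propositions 3.3, 4.3]{KKKS}}]
\label{prop:global}
Let $V$ be $V_q(\la)$ or $\Um$.
\begin{enumerate}[\rm(i)]
\item The subspace $f_i^nV$ is spanned by the $G(b)$ with $\ell_i(b)\ge n$.
\item $f_iG(b)\equiv c\,G(\widetilde f_ib)$ modulo $f_i^{\ell_i(b)+2}V$, where
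$c=[\ell_i(b)+1]_i$ if $i$ is real and $c=1$ if $i$ is imaginary.
\item In $B(\la)$, whether $\widetilde f_ib=0$ depends only on $\wt(b)$ and
$\ell_i(b)$. In $B(\infty)$, $\widetilde f_ib$ is never $0$.
\end{enumerate}
\end{prop}

In particular, left multiplication by $f_i$ is injective on $\Um$.

When $I$ is finite and all indices are real, we also need the following facts.
Let $W$ be the Weyl group and $*$ the $\Q(q)$-linear anti-automorphism of $\Um$
fixing every $f_i$. We write $V_q(\eta)\subset M$ if $V_q(\eta)$ is a direct
summand of $M$.

\begin{prop}\label{prop:KM}
Let $A$ be an indecomposable symmetrizable generalized Cartan matrix, and let
$\la,\nu\in P^+$.
\begin{enumerate}[\rm(i)]
\item The map $*$ permutes the global basis of $\Um$. With
$\ell_i^*(b)=\ell_i(b^*)$, the set $B(\la)$ is identified with
$\{b\in B(\infty)\mid \ell_i^*(b)\le\lan h_i,\la\ran\text{ for all }i\}$. This
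identification preserves each $\ell_i$ and shifts weights by $\la$
\cite{K1,K3}.
\item $V_q(\nu+\mu)\subset V_q(\la)\otimes V_q(\nu)$ if and only if some
$b\in B(\la)$ of weight $\mu$ has $\ell_i(b)\le\lan h_i,\nu\ran$ for all $i$
\cite{K1}.
\item If $x,y\in W$ and $x\la+y\nu\in P^+$, then
$V_q(x\la+y\nu)\subset V_q(\la)\otimes V_q(\nu)$. This is the PRV theorem of
Kumar and Mathieu \cite{Ku,Ma}; see also \cite{Li}.
\item If $\dim V_q(\la)>1$, $\la-\beta\in P^+$ and $\hgt_i(\beta)>0$ for all
$i$, then $\la-\beta$ is a weight of $V_q(\la)$ \cite[Proposition 11.2]{Kac}.
\end{enumerate}
\end{prop}

\section{Dual perfect bases}

Let $\kk$ be a field. Let $V=\bigoplus_{\mu\in P}V_\mu$ be a $\kk$-vector space
whose weights lie in finitely many sets $\la_j-Q^+$, equipped with operators
$f_i$ $(i\in I)$ of degree $-\alpha_i$. For $v\ne0$, let $\ell_i(v)$ be the
largest $n$ with $v\in f_i^nV$.

\begin{defn}[\cite{KKKS}]
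A basis $\B$ of weight vectors is \emph{dual perfect} if for each $i$ there are
a map $\f_i\colon\B\to\B\sqcup\{0\}$, injective where it is nonzero, and
scalars $c_i(b)\in\kk^\times$ such that
\begin{equation}\label{eq:dp}
f_ib\equiv c_i(b)\,\f_ib\pmod{f_i^{\ell_i(b)+2}V}\qquad(b\in\B).
\end{equation}
\end{defn}

Let $\e_i$ be the partial inverse of $\f_i$. By \cite[Lemma 4.4]{KKKS}, the
space $f_i^nV$ is spanned by the $b\in\B$ with $\ell_i(b)\ge n$, and
$\ell_i(b)=\max\{n\mid\e_i^nb\ne0\}$. The \emph{dual perfect graph} is the
crystal on $\B$ defined by $\e_i$, $\f_i$, $\ell_i$ and $\wt$. Put
\[
\B_H=\{b\in\B\mid\ell_i(b)=0\text{ for all }i\},\qquad
p_H\colon V\to V_H=V\big/\textstyle\sum_if_iV .
\]
Then $p_H$ maps $\B_H$ bijectively onto a basis of $V_H$ and kills the rest of
$\B$.

Fix a sequence $(i_k)_{k\ge1}$ in which every index occurs infinitely often.
For $b\in\B$ set $b_0=b$, $l_k=\ell_{i_k}(b_{k-1})$ and
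$b_k=\e_{i_k}^{l_k}b_{k-1}$. The $b_k$ are eventually equal to an element
$b^\tp\in\B_H$. We put $L(b)=(l_k)_{k\ge1}$ and order such sequences
lexicographically. The pair $(L(b),b^\tp)$ determines $b$. Only finitely many
weights of $V$ lie in $\mu+Q^+$, so $L$ takes finitely many values on the
elements of weight $\mu$.

Everything in this section and in Theorem~\ref{thm:class} remains valid when
$I$ is replaced by two copies $I\sqcup I^*$, with $\alpha_{i^*}=\alpha_i$. We
apply this to $V=\Um$, letting $f_{i^*}$ be right multiplication by $f_i$. A
dual perfect basis for this doubled family is called \emph{two-sided}. In the
Kac-Moody case the global basis is two-sided, with $\ell_{i^*}=\ell_i^*$, by
Proposition~\ref{prop:KM}~(i).

\section{Classification of dual perfect bases}

Let $\B$ and $\B'$ be dual perfect bases of $V$. Write
$x=\sum_{b\in\B}m(x,b)\,b$ for $x\in\B'$, and put $m(0,b)=0$.

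\begin{lem}\label{lem:coef}
Let $x\in\B'$ and $b\in\B$.
\begin{enumerate}[\rm(i)]
\item If $m(x,b)\ne0$, then $\wt(x)=\wt(b)$ and $\ell_i(x)\le\ell_i(b)$ for all
$i$.
\item If $\ell_i(x)=\ell_i(b)$ and $\f_ib\ne0$, then
$c_i(b)\,m(x,b)=c_i(x)\,m(\f_ix,\f_ib)$.
\item If $m(x,b)\ne0$, then $L(x)\le L(b)$. If moreover $L(x)=L(b)$, then
$m(x^\tp,b^\tp)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) holds because $V_\mu$ and $f_i^nV$ are spanned by subsets of $\B$.

(ii) Let $n=\ell_i(x)$. Applying $f_i$ to the expansion of $x$ gives
\[
c_i(x)\,\f_ix\equiv\sum_{\ell_i(b')=n}m(x,b')\,c_i(b')\,\f_ib'
\pmod{f_i^{n+2}V}.
\]
Now compare the coefficients of $\f_ib$.

(iii) If $m(x,b)\ne0$ and $\ell_i(x)=\ell_i(b)>0$, then $m(\e_ix,\e_ib)\ne0$ by
(ii). We may therefore raise $x$ and $b$ together as long as the entries of
$L(x)$ and $L(b)$ agree. At the first disagreement, (i) applies.
\end{proof}

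\begin{defn}
The \emph{pair graph} of $\B$ has as vertices the pairs $(b,b')\in\B\times\B$
with $\wt(b)=\wt(b')$. It has an $i$-arrow $(b,b')\to(\f_ib,\f_ib')$ whenever
$\ell_i(b)=\ell_i(b')$ and $\f_ib$, $\f_ib'$ are both nonzero. A connected
component $C$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[\rm({A}1)]
\item For $(b,b')\in C$ and every $i$, we have $\ell_i(b)\le\ell_i(b')$. If
equality holds and $\f_ib=0$, then $\f_ib'=0$.
\item There is a function $m_C\colon C\to\kk^\times$ such that, along each
$i$-arrow of $C$,
\begin{equation}\label{eq:arrow}
c_i(b')\,m_C(b,b')=c_i(b)\,m_C(\f_ib,\f_ib').
\end{equation}
\item $C$ does not meet $\B_H\times\B_H$.
\end{enumerate}
\end{defn}

Let $\D$ be the set of admissible components. The function $m_C$ is unique up
to a scalar, and we fix one for each $C\in\D$. A component that meets the
diagonal is contained in it and contains a pair $(b^\tp,b^\tp)$, so it is not
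admissible. For $t=(t_C)\in\kk^\D$, put
\begin{equation}\label{eq:bt}
b_t=b+\sum_{C\in\D}\ \sum_{b':\,(b,b')\in C}t_C\,m_C(b,b')\,b',
\qquad \B_t=\{b_t\mid b\in\B\}.
\end{equation}
We call $t$ \emph{locally finite} if each $b_t$ has finitely many nonzero
terms. This is automatic when the weight spaces are finite-dimensional.

\begin{thm}\label{thm:class}
Let $\B$ be a dual perfect basis of $V$.
\begin{enumerate}[\rm(i)]
\item For every locally finite $t\in\kk^\D$, the set $\B_t$ is a dual perfect
basis. The map $b\mapsto b_t$ is an isomorphism of dual perfect graphs, and
$p_H(b_t)=p_H(b)$ for $b\in\B_H$.
\item Every dual perfect basis $\B'$ with $p_H(\B'_H)=p_H(\B_H)$ is obtained by
rescaling the elements of $\B_t$ for exactly one locally finite $t$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $(b,b')\in C\in\D$. Raising $b$ and $b'$ together while their string
data agree keeps us in $C$. By (A3) a disagreement must occur, and then (A1)
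gives
\begin{equation}\label{eq:tri}
L(b)<L(b').
\end{equation}
Hence the linear map $\phi\colon b\mapsto b_t$ is unipotent on each weight
space, and $\B_t$ is a basis. By (A1), $\phi$ preserves every $f_i^nV$. So does
$\phi^{-1}$, which is a polynomial in $\phi$ on each weight space. Thus
$\ell_i(b_t)=\ell_i(b)$. By (A3), $p_H(b_t)=p_H(b)$ for $b\in\B_H$.

Let $M(b,b')$ be the coefficient of $b'$ in $b_t$. It satisfies
\eqref{eq:arrow} along every arrow of the pair graph. With $n=\ell_i(b)$, we
have
\[
f_ib_t\equiv\sum_{\ell_i(b')=n}M(b,b')\,c_i(b')\,\f_ib'\pmod{f_i^{n+2}V}.
\]
If $\f_ib=0$, the right side vanishes by (A1). If $\f_ib\ne0$, then by
\eqref{eq:arrow} it equals
\[
c_i(b)\sum_{\ell_i(b'')=n+1}M(\f_ib,b'')\,b'',
\]
which is congruent to $c_i(b)(\f_ib)_t$. This proves (i).

(ii) Write $b=\sum_{x\in\B'}m'(b,x)\,x$. Call $x\in\B'$ and $b\in\B$
\emph{partners} if $m(x,b)\,m'(b,x)\ne0$. Since $\sum_bm(x,b)m'(b,x)=1$, every
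$x$ has a partner $b$. Applying Lemma~\ref{lem:coef}~(iii) in both directions
gives $L(x)=L(b)$ and $m(x^\tp,b^\tp)\ne0$. By the hypothesis on $\B'_H$, the
latter means that $p_H(x^\tp)=p_H(b^\tp)$. So $x$ determines $b$. By symmetry,
partnership is a bijection $\psi\colon\B\to\B'$.

By Lemma~\ref{lem:coef}~(i), partners have the same weight and the same
$\ell_i$. If this $\ell_i$ is positive, then $\e_ix$ and $\e_ib$ are partners
by Lemma~\ref{lem:coef}~(ii). Hence $\psi$ is an isomorphism of graphs.

Rescale $\B'$ so that $m(\psi b,b)=1$ for all $b$; this does not change
$\B'_H$. Lemma~\ref{lem:coef}~(ii) then gives $c_i(\psi b)=c_i(b)$ whenever
$\f_ib\ne0$. The same lemma shows that $M(b,b')=m(\psi b,b')$ satisfies
\eqref{eq:arrow} along every arrow. So on each component, $M$ vanishes either
everywhere or nowhere.

Let $C$ be a component off the diagonal on which $M$ does not vanish. Then (A1)
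follows from Lemma~\ref{lem:coef}~(i) and (ii), and $M$ is a function as in
(A2). Condition (A3) holds because $p_H(\psi b)=p_H(b)$ on $\B_H$. Thus
$C\in\D$ and $M|_C=t_Cm_C$ for some scalar $t_C$. Taking $t_C=0$ on the
remaining admissible components, we obtain $\psi b=b_t$.

Finally, by \eqref{eq:tri}, $b$ is the unique term of $b_t$ with least $L$, and
its coefficient is $1$. Therefore the lines spanned by the elements of $\B_t$
determine $t$.
\end{proof}

We now take for $\B$ the global basis of $V_q(\la)$, of $\Um$, or of $\Um$ with
its two-sided structure, and identify it with the crystal. We denote the
corresponding sets $\D$ by $\D(\la)$, $\D(\infty)$ and $\D^{(2)}(\infty)$.

\begin{cor}\label{cor:global}
In each of these cases, $\D$ is the set of components of the pair graph, other
than the diagonal, on which $\ell_i(b)\le\ell_i(b')$ holds for all indices $i$.
Up to rescaling, the dual perfect bases are in bijection with $\Q(q)^\D$, by
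formula \eqref{eq:bt} with $m_C=1$. In particular, the dual perfect basis is
unique up to scalars if and only if $\D=\emptyset$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:global}, $c_i(b)$ depends only on $\ell_i(b)$, so (A2)
holds with $m_C=1$. The second part of (A1) is automatic by
Proposition~\ref{prop:global}~(iii). Since $\dim V_H=1$, (A3) excludes only the
diagonal, and the hypothesis of Theorem~\ref{thm:class}~(ii) can always be met
by rescaling.
\end{proof}

\section{Strict pairs}

From now on, $A$ is an indecomposable symmetrizable generalized Cartan matrix
of size $r$.

\begin{defn}
A pair $(b,b')$ of elements of the same weight in $B(\la)$ or $B(\infty)$ is
\emph{strict} if $\ell_i(b)<\ell_i(b')$ for all $i\in I$. In $B(\infty)$, it is
\emph{two-sided strict} if in addition $\ell_i^*(b)<\ell_i^*(b')$ for all
$i\in I$.
\end{defn}

No arrow begins or ends at a strict pair. So each strict pair is by itself an
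element of $\D(\la)$ or $\D(\infty)$, and each two-sided strict pair is an
element of $\D^{(2)}(\infty)$.

Choose a total order on $I$, and number $I=\{1,\dots,r\}$ accordingly. For
$\nu\in P^+$, define positive integers $n_i$ and $k_i$ by
\begin{equation}\label{eq:k}
n_i=\lan h_i,\nu\ran+1,\qquad k_i=n_i-\sum_{j<i}a_{ij}k_j ,
\end{equation}
and put
\[
\gamma(\nu)=\sum_ik_i\alpha_i,\qquad
\theta_\nu=f_1^{k_1}f_2^{k_2}\cdots f_r^{k_r}.
\]
Thus $\nu-\gamma(\nu)$ is the image of $\nu$ under the dot action of the
Coxeter element $s_r\cdots s_1$.

\begin{lem}\label{lem:theta}
\hfill
\begin{enumerate}[\rm(i)]
\item $\theta_\nu\in f_i^{n_i}\Um$ for every $i$.
\item If $\mu+\nu\in P^+$, then
$\theta_\nu\colon V_q(\la)_{\mu+\gamma(\nu)}\to V_q(\la)_\mu$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $j\ne i$ and $m\ge-a_{ij}$. By the Serre relation and induction on $m$,
the element $f_jf_i^m$ is a linear combination of the $f_i^{m-p}f_jf_i^p$ with
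$0\le p\le-a_{ij}$. Hence $f_jf_i^m\in f_i^{m+a_{ij}}\Um$. Applying this
repeatedly to $f_1^{k_1}\cdots f_{i-1}^{k_{i-1}}f_i^{k_i}$ and using
\eqref{eq:k} gives the claim.

(ii) The factor $f_i^{k_i}$ is applied to the weight space of weight
$\mu+\sum_{j\le i}k_j\alpha_j$. The value of this weight on $h_i$ is
$\lan h_i,\mu\ran+n_i+k_i>k_i$. So $f_i^{k_i}$ is injective there, by the
representation theory of $U_q(\mathfrak{sl}_2)$.
\end{proof}

\begin{prop}\label{prop:strict}
Let $\la,\nu\in P^+$ and suppose that
$V_q(\la+\nu-\beta)\subset V_q(\la)\otimes V_q(\nu)$. Let $\gamma$ and
$\gamma'$ be defined by any two total orders on $I$.
\begin{enumerate}[\rm(i)]
\item If $\la-\beta+\gamma(\nu)$ is a weight of $V_q(\la)$, then $B(\la)$ has a
strict pair of weight $\la-\beta$.
\item If $\beta-\gamma(\nu)-\gamma'(\la)\in Q^+$, then $B(\infty)$ has a
two-sided strict pair of weight $-\beta$.
\end{enumerate}
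\end{prop}

\begin{proof}
By Proposition~\ref{prop:KM}~(ii), there is $b\in B(\la)$ of weight $\la-\beta$
with $\ell_i(b)\le\lan h_i,\nu\ran$ for all $i$.

(i) Take $v\ne0$ of weight $\la-\beta+\gamma(\nu)$. By Lemma~\ref{lem:theta},
$\theta_\nu v$ is nonzero and lies in every $f_i^{n_i}V_q(\la)$. Any $G(b')$
occurring in $\theta_\nu v$ therefore has $\ell_i(b')>\lan h_i,\nu\ran$ for all
$i$.

(ii) Regarded as an element of $B(\infty)$, $b$ also satisfies
$\ell_i^*(b)\le\lan h_i,\la\ran$. Let $\theta'_\la$ be defined by the second
order, and choose a monomial $u$ in the $f_i$ such that
$\theta_\nu\,u\,(\theta'_\la)^*$ has weight $-\beta$. This product is a
monomial, so it is nonzero. By Lemma~\ref{lem:theta}~(i), any $G(b')$ occurring
in it has $\ell_i(b')>\lan h_i,\nu\ran$ and $\ell_i^*(b')>\lan h_i,\la\ran$ for
all $i$.
\end{proof}

\section{Tensor products in infinite type}

In this section $A$ is not of finite type. Fix $\rho\in P^+$ with
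$\lan h_i,\rho\ran=1$ for all $i$. To apply Proposition~\ref{prop:strict}, we
need components of $V_q(\la)\otimes V_q(\rho)$ that are deep in every direction
at once. We shall use the following consequence of \cite[Theorem 4.3]{Kac}: if
$A'$ is an indecomposable generalized Cartan matrix and $v\ge0$ is a vector
with $A'v\ge0$ and $A'v\ne0$, then $A'$ is of finite type.

For a weight $\kappa$, let $N_i(\kappa)$ be the number of positive real roots
$\alpha$ with $\hgt_i(\alpha)\ne0$ and $\lan\alpha^\vee,\kappa\ran<0$.

\begin{lem}\label{lem:bound}
Let $\la\in P^+$, $i\in I$ and $K\ge0$. Then $N_i$ is bounded on the set
$\{\kappa\in W\la\mid\hgt_i(\la-\kappa)\le K\}$.
\end{lem}

\begin{proof}
Both $N_i(\kappa)$ and $\hgt_i(\la-\kappa)$ are invariant under $s_j$ for
$j\ne i$. Making the height of $\la-\kappa$ minimal under these reflections, we
may assume that $\lan h_j,\kappa\ran\ge0$ for $j\ne i$. We also have
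$\lan h_i,\kappa\ran\ge-2K$. By Dickson's lemma, the resulting set of integer
vectors $(\lan h_j,\kappa\ran)_{j\in I}$ has finitely many minimal elements,
and every vector in it lies above one of them. The function $N_i$ is weakly
decreasing in these coordinates, and it is finite on $W\la$ because
$N_i(w\la)$ is at most the length of $w$.
\end{proof}

\begin{prop}\label{prop:deep}
Let $\la\in P^+$ with $\dim V_q(\la)>1$. For every $K\ge0$ there is
$\beta\in Q^+$ such that $\hgt_i(\beta)>K$ for all $i$ and
$V_q(\la+\rho-\beta)\subset V_q(\la)\otimes V_q(\rho)$.
\end{prop}

\begin{proof}
Starting from $\la$, run through $I$ cyclically, applying $s_j$ to the current
weight whenever its value on $h_j$ is positive. This produces indices
$j_1,j_2,\dots$ and elements $w_k=s_{j_k}\cdots s_{j_1}$. The process does not
stop. Otherwise some $w_k\la=\la-\xi$ would be antidominant, with $\xi\in Q^+$.
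Then $\lan h_j,\xi\ran\ge\lan h_j,\la\ran$ for all $j$, which would force $A$
to be of finite type.

Every index occurs infinitely often. Indeed, if $j$ occurred finitely often and
a neighbour of $j$ infinitely often, then $\lan h_j,w_k\la\ran$ would tend to
infinity, and $j$ would be used again.

Put $\zeta_k=w_{k-1}^{-1}\alpha_{j_k}$. Since $\lan\zeta_k^\vee,\la\ran>0$,
each $\zeta_k$ is a positive root. So the words $w_k$ are reduced, and
$\zeta_1,\dots,\zeta_N$ are the distinct positive roots made negative by $w_N$.
Call an interval $(p,p']$ a \emph{block} if every index occurs among
$j_{p+1},\dots,j_{p'}$. The roots $\zeta_k$ with $k$ in a block span $Q$,
because
\[
w_p\zeta_k\in\alpha_{j_k}+\sum_{p<l<k}\Z\alpha_{j_l}.
\]

Let $F$ be a common bound in Lemma~\ref{lem:bound} for $\la$, for $\rho$ and
for all $i$. Choose $N$ so that $(0,N]$ contains $2F+1$ disjoint blocks. The
$W$-orbit of $\la+w_N^{-1}\rho$ lies in $\la+\rho-Q^+$, so it contains a
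dominant weight $x\la+y\rho$, where $y=xw_N^{-1}$. By
Proposition~\ref{prop:KM}~(iii), it suffices to show that
\[
\beta=(\la-x\la)+(\rho-y\rho)
\]
has $\hgt_i(\beta)>K$ for all $i$.

Suppose that $\hgt_i(\beta)\le K$. Then $N_i(x\la)+N_i(y\rho)\le2F$. On the
other hand, each block contains a $k$ such that $\alpha=x\zeta_k$ has
$\hgt_i(\alpha)\ne0$. This root satisfies $\lan\alpha^\vee,x\la\ran>0$ and
$\lan\alpha^\vee,y\rho\ran<0$. If $\alpha$ is positive, it is counted by
$N_i(y\rho)$. If it is negative, $-\alpha$ is counted by $N_i(x\la)$. Different
blocks give different roots, so $N_i(x\la)+N_i(y\rho)\ge2F+1$. This is a
contradiction.
\end{proof}

\begin{lem}\label{lem:weights}
Let $\la\in P^+$ with $\dim V_q(\la)>1$. Let $\mu_n=\la-\beta_n$ with
$\beta_n\in Q$. Suppose that, for every $i$, $\hgt_i(\beta_n)\to\infty$ and
$\lan h_i,\mu_n\ran$ is bounded below. Then infinitely many $\mu_n$ are weights
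of $V_q(\la)$.
\end{lem}

\begin{proof}
After passing to a subsequence, there is $J\subset I$ such that
$\lan h_j,\mu_n\ran$ is constant for $j\in J$ and tends to infinity for
$j\notin J$. For large $n$, the vector $\xi=\beta_n-\beta_1$ has positive
coefficients and satisfies $\lan h_j,\xi\ran=0$ for $j\in J$.

We claim that some $w\in\lan s_j\mid j\in J\ran$ satisfies
$\lan h_j,w\mu_1\ran\ge0$ for all $j\in J$. If $J=I$, then $A$ is affine. The
weight $\mu_1$ has the same positive level as $\la$, so it is conjugate to a
dominant weight \cite[Proposition 5.8]{Kac}. If $J\ne I$, each connected
component $J'$ of $J$ has a neighbour outside $J$. The restriction $v$ of $\xi$
to $J'$ then satisfies $A_{J'}v\ge0$ and $A_{J'}v\ne0$. So $J$ is of finite
type, and the claim follows.

The difference $w\mu_n-\mu_n$ does not depend on $n$. Hence, for large $n$,
$w\mu_n$ is dominant and $\la-w\mu_n$ has positive coefficients. We conclude by
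Proposition~\ref{prop:KM}~(iv).
\end{proof}

\section{Uniqueness of dual perfect bases}

We first treat the types in which uniqueness holds. For $A_1$, $A_2$ and $A_3$
the two-sided statement is known at $q=1$ \cite{BKK,Kam}. We include a short
proof, which also covers $B_2$.

\begin{prop}\label{prop:small}
In types $A_1$ and $A_2$, the sets $\D(\infty)$ and $\D(\la)$ are empty. In
types $A_1$, $A_2$, $A_3$ and $B_2$, the set $\D^{(2)}(\infty)$ is empty.
\end{prop}

\begin{proof}
In type $A_3$, an element of $B(\infty)$ is a multisegment, given by the
multiplicities $u_1,u_2,u_3,u_{12},u_{23},u_{123}$ of the six positive roots.
The bracketing rules (see \cite{CT}) give, up to interchanging the two crystal
structures,
\begin{align*}
\ell_1&=u_{123}+\max(0,\ u_{12}-u_{23},\ u_{12}-u_{23}+u_1-u_2),\\
\ell_2&=u_{23}+\max(0,\ u_2-u_3),\qquad \ell_3=u_3,\\
\ell_3^*&=u_{123}+\max(0,\ u_{23}-u_{12},\ u_{23}-u_{12}+u_3-u_2),\\
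\ell_2^*&=u_{12}+\max(0,\ u_2-u_1),\qquad \ell_1^*=u_1.
\end{align*}

Type $A_1$ is trivial. Type $A_2$ is the case $u_3=u_{23}=u_{123}=0$. There
$\ell_1+\ell_2=\max(u_1+u_{12},u_2+u_{12})$ depends only on the weight, and an
element is determined by its weight and $\ell_2$. So $\wt(b)=\wt(b')$ and
$\ell_i(b)\le\ell_i(b')$ for $i=1,2$ imply $b=b'$. Thus $\D(\infty)$ and
$\D^{(2)}(\infty)$ are empty, and so is $\D(\la)$ by
Proposition~\ref{prop:KM}~(i).

For $A_3$ and $B_2$, suppose that $C\in\D^{(2)}(\infty)$, and choose
$(b,b')\in C$ of maximal weight. No arrow ends at this pair. Hence
\begin{equation}\label{eq:weak}
\text{for each $\ell\in\{\ell_i,\ell_i^*\}$, either $\ell(b)<\ell(b')$ or
$\ell(b)=\ell(b')=0$.}
\end{equation}
We show that \eqref{eq:weak} and $\wt(b)=\wt(b')$ force $b=b'$, which is a
contradiction.

Consider type $A_3$. Let $u$ be the coordinates of $b'$ and $u+\Delta$ those of
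$b$. Put $x=\Delta_{12}$, $y=\Delta_{23}$ and $z=\Delta_{123}$. Equality of
weights gives
\[
\Delta_1=-x-z,\qquad\Delta_2=-x-y-z,\qquad\Delta_3=-y-z .
\]
Each $\ell$ is a maximum of linear forms. By \eqref{eq:weak}, a form attaining
the maximum at $b'$ is $\le0$ on $\Delta$, and it is $<0$ on $\Delta$ if
$\ell(b')>0$. From $\ell_3$ and $\ell_1^*$ we get
\[
y+z\ge0,\qquad x+z\ge0 .
\]
If $u_2>u_1$ and $u_2>u_3$, then $\ell_2$ gives $y-x<0$ and $\ell_2^*$ gives
$x-y<0$, which is impossible. By the symmetry of the formulas we may therefore
assume that $u_2\le u_3$. Then $\ell_2$ gives $y\le0$, and the maximum in
$\ell_3^*(b')$ is attained by the first or the third term. If the third term
exceeded the first, we would have $\ell_3^*(b')>0$ and hence $y+z<0$. So the
first term attains the maximum, and $z\le0$. It follows that $y=z=0$ and
$x\ge0$. Finally $\ell_2^*$ gives $x\le0$ or $x-y\le0$. Hence $\Delta=0$.

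In type $B_2$, the crystal $B(\infty)$ is the set of fixed points of the
diagram automorphism on $B(\infty)$ of type $A_3$, compatibly with weights and
with $*$. Its two functions $\ell_i$ are the restrictions of $\ell_1=\ell_3$
and of $\ell_2$ \cite[14.4.9]{Lu}. So this case follows from the previous one.
\end{proof}

We can now prove the main theorem. Here ``unique'' means unique up to
rescaling.

\begin{thm}\label{thm:main}
Let $A$ be an indecomposable symmetrizable generalized Cartan matrix of size
$r$.
\begin{enumerate}[\rm(i)]
\item The dual perfect basis of $\Um$ is unique if and only if $A$ has type
$A_1$ or $A_2$. In these types it is also unique for every $V_q(\la)$. In all
other types $\D(\infty)$ is infinite.
\item The two-sided dual perfect basis of $\Um$ is unique if and only if $A$
has type $A_1$, $A_2$, $A_3$ or $B_2$. In all other types $\D^{(2)}(\infty)$ is
infinite.
\item If $A$ is not of finite type, then $\D(\la)$ is infinite for every
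$\la\in P^+$ with $\dim V_q(\la)>1$.
\item Let $A$ be of finite type other than $A_1$ and $A_2$, with $s$ positive
roots, and let $\la\in P^+$ be regular. As $n\to\infty$, both $|\D(n\la)|$ and
$\sum_\mu(\dim V_q(n\la)_\mu)^2$ lie between two positive constant multiples of
$n^{2s-r}$.
\end{enumerate}
\end{thm}

\begin{proof}
The uniqueness assertions follow from Corollary~\ref{cor:global} and
Proposition~\ref{prop:small}. For the rest we produce strict pairs.

\smallskip\noindent\emph{Infinite type.}
By Proposition~\ref{prop:deep}, there are $\beta_n$ with
$V_q(\la+\rho-\beta_n)\subset V_q(\la)\otimes V_q(\rho)$ and
$\hgt_i(\beta_n)\to\infty$ for all $i$. Since $\la+\rho-\beta_n$ is dominant,
Lemma~\ref{lem:weights} applies to $\mu_n=\la-\beta_n+\gamma(\rho)$.
Proposition~\ref{prop:strict}~(i) then gives strict pairs in infinitely many
weights of $B(\la)$. This proves (iii).

Now take $\la=\rho$. For large $n$ we have $\beta_n-2\gamma(\rho)\in Q^+$, so
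Proposition~\ref{prop:strict}~(ii) gives infinitely many two-sided strict
pairs. This proves (i) and (ii) in infinite type.

\smallskip\noindent\emph{Finite type.}
Let $2\rho=\sum_ip_i\alpha_i$ be the sum of the positive roots, and put
$p=\min_ip_i$ and $d_i=-\sum_{j\ne i}a_{ij}$. By the tables in \cite{Bo}, we
have $p\le2$ only in types $A_1$ and $A_2$, and $p=3$ only in types $A_3$ and
$B_2$. Assume $p\ge3$, so that $d_i\ge1$. The equation $\lan h_i,2\rho\ran=2$
gives $p_i\ge1+d_ip/2$. Hence
\begin{equation}\label{eq:p}
p_i\ge2+d_i\ \text{ for all $i$},\qquad\text{and}\qquad
p_i\ge3+d_i\ \text{ for all $i$ if $p\ge4$}.
\end{equation}
For the second inequality, use $p_i\ge4$ when $d_i=1$ and $p_i\ge1+2d_i$ when
$d_i\ge2$.

The Dynkin diagram is a tree, so $I=I_0\sqcup I_1$ with no edge inside either
part. Define $\gamma$ by an order in which $I_0$ precedes $I_1$, and $\gamma'$
by the reverse order. Let $N$ be a large even integer. By \eqref{eq:k},
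\[
\hgt_i\gamma(N\rho)=
\begin{cases}N+1&(i\in I_0),\\ (N+1)(1+d_i)&(i\in I_1),\end{cases}
\]
and for $\gamma'$ the two cases are interchanged.

Suppose that $p\ge4$. The module $V_q(N\rho)$ is self-dual, so
$V_q(0)\subset V_q(N\rho)\otimes V_q(N\rho)$. By \eqref{eq:p},
\[
\hgt_i\bigl(2N\rho-\gamma(N\rho)-\gamma'(N\rho)\bigr)
=Np_i-(N+1)(2+d_i)\ge0 .
\]
Proposition~\ref{prop:strict}~(ii) gives a two-sided strict pair of weight
$-2N\rho$ for every large even $N$. This completes the proof of (ii).

It remains to prove (i) and (iv) for $p\ge3$. Let
$\mathcal P(\xi)=\dim\Um_{-\xi}$ be Kostant's partition function. Take
$\xi\in Q^+$ with all coefficients in $[N/4,N/2]$, and put $\beta=2N\rho-\xi$.
By \eqref{eq:p}, all coefficients of $\beta-\gamma(N\rho)$ are at least $N/4$
for large $N$. We count two kinds of elements of weight $-\beta$ in
$B(\infty)$.

By Proposition~\ref{prop:KM}~(i) and self-duality, the number of $b$ with
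$\ell_i(b)\le N$ for all $i$ is
\[
\dim V_q(N\rho)_{N\rho-\beta}=\dim V_q(N\rho)_{N\rho-\xi}=\mathcal P(\xi).
\]
The last equality holds because every coefficient of $\xi$ is at most $N$. By
Lemma~\ref{lem:theta}~(i), the number of $b'$ with $\ell_i(b')>N$ for all $i$
is at least
\[
\dim\bigl(\theta_{N\rho}\Um\bigr)_{-\beta}
=\mathcal P\bigl(\beta-\gamma(N\rho)\bigr).
\]
Each of these two numbers is at least a positive constant times $N^{s-r}$.
Indeed, the multiplicities of the $s-r$ non-simple roots in a partition can be
chosen freely up to a small constant times $N$. Every pair $(b,b')$ so obtained
is strict, and the number of choices of $\xi$ has order $N^r$. This gives at
least a positive constant times $N^{2s-r}$ strict pairs, and proves (i).

All the elements just counted satisfy $\ell_i^*\le Np_i$. So they lie in
$B(n\la)$ if $N$ is the largest even integer with $N\max_ip_i\le n$. This is
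the lower bound in (iv). For the upper bound, note that
$|\D(n\la)|\le\sum_\mu(\dim V_q(n\la)_\mu)^2$. The module $V_q(n\la)$ has
$O(n^r)$ weights, and each has multiplicity $O(n^{s-r})$ by comparison with
$\mathcal P$.
\end{proof}

\section{Perfect bases and Khovanov-Lauda-Rouquier algebras}

Let $\kk$ be a field of characteristic $0$. Specializing the global bases at
$q=1$ gives dual perfect bases of the $\g$-modules $V(\la)$ and of
$U(\mathfrak n^-)$ over $\kk$. They have the same graphs as before, with
$c_i(b)=\ell_i(b)+1$ (compare \cite[Remark 4.6]{KKKS}). By
\cite[Proposition 7.3]{KKKS}, passing to the dual basis identifies dual perfect
bases with perfect bases of the graded dual. Two-sided dual perfect bases of
$U(\mathfrak n^-)$ correspond in this way to biperfect bases. Since the sets
$\D$ depend only on the crystal, we obtain the following.

\begin{cor}
Up to rescaling, the perfect bases of $V(\la)$ are parametrized by
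$\kk^{\D(\la)}$, and the biperfect bases of the graded dual of
$U(\mathfrak n^-)$ by $\kk^{\D^{(2)}(\infty)}$. In particular, the biperfect
basis is unique if and only if $\g$ has type $A_1$, $A_2$, $A_3$ or $B_2$.
Moreover, up to rescaling, every dual perfect basis at $q=1$ is the
specialization of a bar-invariant dual perfect basis over $\kk(q)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:class} as in Corollary~\ref{cor:global}, and then
Theorem~\ref{thm:main}. For the last assertion, use the same
$t\in\kk^{\D}$ in \eqref{eq:bt} over $\kk(q)$.
\end{proof}

Let $R$ be a Khovanov-Lauda-Rouquier algebra of type $A$ over any field
\cite{KL1,KL2}. The indecomposable graded projective $R$-modules, taken up to
shift, give a dual perfect basis of $\Um$ \cite[Proposition 7.4]{KKKS}. This
basis is two-sided, because the automorphism of $R$ that reverses the order of
the strands induces $*$.

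\begin{cor}
In types $A_1$, $A_2$, $A_3$ and $B_2$, two-sided dual perfectness
characterizes this basis up to scalars, and it agrees up to scalars with the
global basis. In every other type, $\Um$ has infinitely many two-sided dual
perfect bases that are bar-invariant, are permuted by $*$, and span the same
$\Z[q,q^{-1}]$-module as the global basis. No two of them differ by a
rescaling.
\end{cor}

\begin{proof}
The first assertion is Theorem~\ref{thm:main}~(ii). For the second, the map
$(b,b')\mapsto(b^*,b'^*)$ induces an involution $C\mapsto C^*$ of the infinite
set $\D^{(2)}(\infty)$. Take the bases $\B_t$ with $t_C=t_{C^*}\in\Z$. Their
transition matrices to the global basis have integer entries and are
unitriangular by \eqref{eq:tri}.
\end{proof}

\end{document}
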